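\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cb}[2]{\{#1|#2\}}
\newcommand{\ab}[2]{\langle #1|#2\rangle}
\newcommand{\HH}{\mathcal H}\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathbb T}\newcommand{\RR}{\mathbb R}

\title{The Yang--Baxter equation and the elliptic principal series\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $N\ge2$ we construct a solution of the Yang--Baxter equation on spaces of functions of $N(N-1)/2$ variables. It intertwines products of two L-operators for Belavin's elliptic R-matrix, each with $N$ free parameters. The R-operator is built from explicit operators $S_1,\dots,S_{2N-1}$ generating the permutation group $\mathfrak S_{2N}$. They are bounded for all bases $0<|p|,|q|<1$, and unitary under the natural reality conditions. The Coxeter relations follow from Rains's transformation between elliptic hypergeometric integrals of different dimensions. For $N=2$ we recover the solution of Derkachov and Spiridonov.
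\end{abstract}

\tableofcontents

\section{Introduction}

Solutions of the Yang--Baxter equation (YBE)
\begin{equation}\label{YBE}
\RR_{12}(u|v)\,\RR_{13}(u|w)\,\RR_{23}(v|w)=\RR_{23}(v|w)\,\RR_{13}(u|w)\,\RR_{12}(u|v)
\end{equation}
are attached to a symmetry algebra and to a family of its representations. Here each of $u,v,w$ collects a spectral parameter and the spins of one representation. At the rational level, Derkachov and Manashov \cite{DM} solved the YBE for the principal series of $SL(N,\mathbb C)$. These representations are realized on functions of $N(N-1)/2$ variables, $u$ has $N$ components, and the R-operator is a product of transpositions of $2N$ parameters.

At the elliptic level the analogous result is known for $N=2$. Following the formal construction of \cite{DKK}, Derkachov and Spiridonov \cite{DS} obtained an integral R-operator for the Sklyanin algebra \cite{Skl} from the elliptic beta integral \cite{Spi1}. The related lattice model is due to Bazhanov and Sergeev \cite{BS1}, and finite-dimensional reductions were found in \cite{CDS}.

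For $N>2$ the closest result is the multi-spin model of \cite{BS2}; see also \cite{BKS,Yam}. Yagi \cite{Yagi} showed that its R-operator intertwines the factorized L-operators \cite{Has} for Belavin's R-matrix \cite{Bel}. These L-operators describe a degenerate series, with $N-1$ variables and a single spin. We know of no elliptic solution for the generic series when $N>2$.

The present paper gives such a solution for all $N$. Theorems \ref{main} and \ref{ybe} provide the transpositions, the Coxeter relations and the YBE, as identities between bounded operators. Theorem \ref{rll} provides the $N$-parameter L-operator and the intertwining relations for both halves of the elliptic modular double \cite{Spi2}. No inequality between $|p|$ and $|q|$ is required.

The method is a form of fusion \cite{KRS}. In a product of degenerate representations, parameters are permuted by the $A_n$ elliptic Fourier transform of Spiridonov and Warnaar \cite{SW}. We embed functions of Gelfand--Tsetlin patterns into a product of $N$ such representations by an explicit integral operator, and compute the transpositions induced on the patterns. The only deep input is the transformation of Rains \cite{Rains}.

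\section{Belavin's R-matrix and the L-operator}

Let $0<|p|,|q|<1$. Fix $\rho$ with $\rho^2=pq$, fix $\log\rho$ and $\log q$, and write $e(u)=\exp(2\pi\mathrm iu)$. We use
\[
\theta(z)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz},
\]
which satisfy
\[
\theta(p/z)=\theta(z),\quad \theta(pz)=\theta(1/z)=-\theta(z)/z,\quad
\Gamma(qz)=\theta(z)\Gamma(z),\quad \Gamma(z)\Gamma(pq/z)=1 .
\]

Let $\phi_1,\dots,\phi_N$ be a basis of the space $\Theta$ of holomorphic functions on $\mathbb C^*$ with $\phi(pz)=(-z)^{-N}\phi(z)$. On functions of $z_1,\dots,z_N$ with $\prod z_j=1$, let $D_i$ be the shift $z_j\mapsto q^{1/N-\delta_{ij}}z_j$. Define a matrix $L(a,b)$ of difference operators by
\begin{equation}\label{L}
\sum_\beta L_{\alpha\beta}(a,b)\,\phi_\beta(\xi)=
\sum_{i=1}^N\phi_\alpha(az_i)\,\theta(b^{N-1}\xi/z_i)\prod_{l\ne i}\frac{\theta(\xi/(bz_l))}{\theta(z_l/z_i)}\;D_i .
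\end{equation}
By Lagrange interpolation in $\Theta$, this is the factorized L-operator of \cite[Theorem 1]{Has}, up to a scalar factor and conjugation by a Gaussian in $\log z$. That theorem states that, for any $a$ and $b$, the matrix $L(\zeta)=L(\zeta a,\zeta b)$ satisfies
\begin{equation}\label{Bel}
\check R^{B}(\zeta/\zeta')\,L(\zeta)\otimes L(\zeta')=L(\zeta')\otimes L(\zeta)\,\check R^{B}(\zeta/\zeta'),
\end{equation}
where $\check R^B$ is Belavin's R-matrix composed with the permutation. For $N=2$ these are the relations of the Sklyanin algebra. Products of L-operators acting on different variables also satisfy \eqref{Bel}.

Up to a monomial, the quantum determinant of $L(a,b)$ is
\begin{equation}\label{qdet}
\theta(a^N)\prod_{j=1}^{N-1}\theta(b^Nq^{-j})
\end{equation}
\cite[Theorem 2]{Has}. Thus $N-1$ of its zeros are tied together. In the generic series all $N$ zeros should be free.

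\section{General construction}

A \emph{row} of length $n$ is a tuple $x=(x_1,\dots,x_n)$. Its product is denoted by the corresponding capital letter. Let $\TT_n(X)$ be the torus of rows with product $X$ and $|x_1|=\dots=|x_n|$; this common modulus is the \emph{radius}. With $dx$ the normalized Haar measure, put
\[
d\mu(x)=\frac{\bigl((p;p)_\infty(q;q)_\infty\bigr)^{n-1}}{n!}\,\frac{dx}{\prod_{i\ne j}\Gamma(x_i/x_j)} .
\]
The density is holomorphic on $(\mathbb C^*)^n$, since $1/(\Gamma(z)\Gamma(1/z))$ is $\theta(z)$ times a theta function of base $q$.

Let $H_n(X)$ be the space of symmetric functions in $L^2(\TT_n(X),|d\mu|)$. It carries the perfect bilinear pairing $(g,f)=\int gf\,d\mu$. Dividing $x$ by an $n$-th root of $X$ identifies it with $H_n=H_n(1)$. Note that $H_1=\mathbb C$. The space of one site is
\[
\HH=H_N\otimes H_{N-1}\otimes\dots\otimes H_1 ,
\]
and consists of functions of $N(N-1)/2$ variables.

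For $m$ sites take real parameters $\mathbf u=(u_1,\dots,u_{mN})$, with $N$ consecutive parameters for each site. Let $s_k$ exchange $u_k$ and $u_{k+1}$. As in \cite{DS}, a product $S_jS_k$ means $S_j(s_k\mathbf u)S_k(\mathbf u)$.

\begin{theorem}\label{main}
Let $N\ge2$ and $0<|p|,|q|<1$. The operators $S_k(\mathbf u)$, $1\le k<mN$, defined in \eqref{Sk} and \eqref{SN} are bounded on $\HH^{\otimes m}$ and symmetric in $p,q$. They have the following properties.
\begin{enumerate}
\item[(i)] $S_k$ acts on one site if $N\nmid k$, and on two neighboring sites if $N\mid k$. It depends only on differences of the parameters of these sites. The operator $S_{k+N}$ is $S_k$ moved by one site.
\item[(ii)] $S_k^2=1$, \ $S_kS_{k+1}S_k=S_{k+1}S_kS_{k+1}$, \ and $S_jS_k=S_kS_j$ for $|j-k|>1$.
\item[(iii)] If $p,q$ are real with $pq>0$, or if $q=\bar p$, then every $S_k$ is unitary.
\end{enumerate}
\end{theorem}

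By (ii), each permutation $\omega$ of the parameters defines an operator $S_\omega$. For two sites and $\mathbf u=(u,v)$, with $u,v\in\RR^N$, the exchange of $u$ and $v$ gives
\begin{equation}\label{R}
\check R(u|v)=(S_NS_{N+1}\cdots S_{2N-1})\cdots(S_2S_3\cdots S_{N+1})(S_1S_2\cdots S_N).
\end{equation}

\begin{theorem}\label{ybe}
Let $\mathbb P$ exchange the two sites. The bounded invertible operator $\RR(u|v)=\mathbb P\check R(u|v)$ satisfies \eqref{YBE}. It is invariant under a common shift of all $2N$ parameters, and it is unitary in the cases listed in Theorem \ref{main}(iii).
\end{theorem}

\begin{proof}
By Theorem \ref{main}(i), both $\check R_{12}\check R_{23}\check R_{12}$ and $\check R_{23}\check R_{12}\check R_{23}$ are words in $S_1,\dots,S_{3N-1}$. Both represent the permutation $(u,v,w)\mapsto(w,v,u)$, so they are equal. Multiplication by $\mathbb P_{13}$ gives \eqref{YBE}. The other claims follow from (i)--(iii).
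\end{proof}

\section{The elliptic Fourier transform and local relations}

For two rows put
\[
\cb xy=\prod_{i,j}\Gamma(x_i/y_j),\qquad \ab xy=\cb{\rho x}y .
\]
Then $\ab xy\ab yx=1$ and $\cb xy\cb{pq\,y}x=1$. Two rows are \emph{admissible} if the ratio of their radii lies strictly between $|\rho|$ and $|\rho|^{-1}$. In that case $\ab xy$ is a bounded invertible multiplier.

We use Rains's transformation \cite[Theorem 4.1]{Rains} in the following form. Let $a,b$ be rows of length $n+n'$ with $\prod a_r=(pq)^{n'}\prod b_r=XY$. Then
\begin{equation}\label{RT}
\int_{\TT_n(X)}\cb ax\cb xb\,d\mu(x)=\cb ab\int_{\TT_{n'}(Y)}\cb ya\cb{pq\,b}y\,d\mu(y),
\end{equation}
provided that all gamma functions in the brackets under the integrals have arguments of modulus less than one.

All kernels below are taken with respect to $d\mu$, with $x$ the old row and $x'$ the new one. The elliptic Fourier transform $F:H_n(X)\to H_n(X')$ has the kernel $\cb{x'}x/\Gamma(X'/X)$, where $|pq|<|X'/X|<1$. For $n=1$ it is the identity.

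\begin{lemma}\label{F}
The operator $F$ extends to $|X'/X|=1$ as a strongly continuous, locally uniformly bounded family, and $F=1$ at $X'=X$. The same holds for the kernel $\cb x{x'}/\Gamma(X/X')$ with $|pq|<|X/X'|\le1$.
\end{lemma}

The proof is in the Appendix.

Consider now functions of a chain of rows $x^1,x^2,\dots$ in which neighbors are admissible. The following operators change only the row $x=x^k$. We write $w=x^{k-1}$ and $y=x^{k+1}$.
\[
\begin{array}{lll}
\text{operator}&\text{kernel}&\text{length of }x'\\[2pt]
A_k&\ab y{x'}\cb{x'}x\ab xy/\Gamma(X'/X)&n\\[2pt]
B_k&\ab{x'}w\cb x{x'}\ab wx/\Gamma(X/X')&n\\[2pt]
B_k^\pm&\ab{x'}w\cb x{x'}\ab wx&n\pm1
\end{array}
\]
For $A_k$ and $B_k$ we take $|X'|=|X|$, in the sense of Lemma \ref{F}. For $B_k^\pm$ the radius of $x'$ must exceed that of $x$. All these operators are bounded. They are unchanged when all rows are rescaled by a common factor.

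\begin{lemma}\label{inj}
$B_k^+$ is injective.
\end{lemma}

\begin{proof}
The invertible multipliers may be dropped. Let $r$ be the radius of $x$, and suppose that $\int\cb x{x'}f(x)\,d\mu(x)$ vanishes on $\TT_{n+1}(X')$. By analyticity it vanishes for all $x'$ with product $X'$ and $|x_i'|>r$. Take $x'=(y,X'/Y)$ with $y\in\TT_n(Y)$, and let $Y\to X$ with $|Y|>|X|$. This is allowed because $|X'/X|>r$. Lemma \ref{F} gives $\cb x{X'/X}f(x)=0$, so $f=0$.
\end{proof}

In the next lemma $w,x,y$ are the rows $k-1,k,k+1$. Arrows list the successive products of a row.

\begin{lemma}\label{loc}
The following relations hold whenever the operators involved are defined.
\begin{enumerate}
\item[(a)] Two operators on rows $k$ and $l$ commute if $|k-l|>1$. Moreover, $A_k$ commutes with $B^+_{k\pm1}$.
\item[(b)] $A_kA_{k+1}A_k=A_{k+1}A_kA_{k+1}$ for any lengths. On the left, $X\to X^\circ\to X''$ and $Y\to Y''$. On the right, $Y\to Y^\circ\to Y''$ and $X\to X''$. The conditions are $X''/X=Y''/Y$ and $Y^\circ=X''Y/X^\circ$.
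\item[(c)] $B_k^+A_k=A_kB_k^+$ if $w,x,y$ have lengths $n+1,n,n$. On the left $X\to X^\circ\to X''$, and on the right $X\to XX''/X^\circ\to X''$. The condition is $\rho XX''=WY$.
\item[(d)] $B_{k+1}B_k^+B_{k+1}^+=B_k^+B_{k+1}^+B_k$ if $x,y$ have lengths $n,n-1$. On the left, $Y\to Y^\circ\to\tau Y^\circ$ and $X\to X'$. On the right, $X\to\tau X\to X'$ and $Y\to\tau Y^\circ$. The condition is $\rho YX'=\tau XY^\circ$.
\item[(e)] $\ab{f'}{x^k}B_k^+\ab f{x^k}B_k=\ab f{x^k}B_k^+\ab{f'}{x^k}$ for numbers $f,f'$ admissible with $x^k$. On the left $X\to Xf/f'\to Xf/\rho$, and on the right $X\to Xf/\rho$.
\item[(f)] $A_k$ for $X\to X'$ is inverse to $A_k$ for $X'\to X$, and likewise for $B_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the operators $A_k$ and $B^+_{k+1}$ are conjugates, by the same multiplier $\ab{x^k}{x^{k+1}}$, of operators on different rows. In the other cases neither operator changes a row that the other uses.

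For (b)--(e), first perturb the products, keeping the stated conditions, so that every Fourier kernel is regular. Conjugation removes the dependence on $x^{k+2}$ in (b), and on $w$ in (d) and (e). The normalizing gamma functions agree on the two sides of (b)--(d). What remains to be proved is, respectively,
\begin{align*}
&\ab xy\cb{y''}y\ab{y''}{x''}\int\cb{x^\circ}x\ab y{x^\circ}\ab{x^\circ}{y''}\cb{x''}{x^\circ}\,d\mu(x^\circ)\\
&\hspace{8em}=\cb{x''}x\int\cb{y^\circ}y\ab x{y^\circ}\ab{y^\circ}{x''}\cb{y''}{y^\circ}\,d\mu(y^\circ),\\
&\ab xy\ab{x''}w\int\cb{x^\circ}x\ab y{x^\circ}\ab w{x^\circ}\cb{x^\circ}{x''}\,d\mu(x^\circ)\\
&\hspace{8em}=\ab wx\ab y{x''}\int\cb x{\tilde x}\ab{\tilde x}w\ab{\tilde x}y\cb{x''}{\tilde x}\,d\mu(\tilde x),\\
&\ab xy\cb x{x'}\ab{y''}{x'}\int\cb y{y^\circ}\ab{y^\circ}x\ab{x'}{y^\circ}\cb{y^\circ}{y''}\,d\mu(y^\circ)\\
&\hspace{8em}=\cb y{y''}\int\cb x{x^\circ}\ab{x^\circ}y\ab{y''}{x^\circ}\cb{x^\circ}{x'}\,d\mu(x^\circ),\\
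&\ab{f'}{x''}\int\cb x{x^\circ}\ab f{x^\circ}\cb{x^\circ}{x''}\,d\mu(x^\circ)=\Gamma(f'/f)\ab f{x''}\cb x{x''}\ab{f'}x .
\end{align*}
Each identity is \eqref{RT}, with the following substitutions.
\[
\begin{array}{c|c|c|c}
&a&b&\text{row integrated on the right of \eqref{RT}}\\\hline
\text{(b)}&(x'',\rho y)&(x,y''/\rho)&\rho y^\circ\\
\text{(c)}&(\rho w,\rho y)&(x,x'')&pq\,\tilde x\\
\text{(d)}&(y,\rho x')&(y'',x/\rho)&\rho x^\circ\\
\text{(e)}&(x,\rho f)&x''&\rho f'\ \text{(length one)}
\end{array}
\]
The conditions on the products are exactly the balancing conditions of \eqref{RT}. Lemma \ref{F} now removes the perturbation.

For (f), apply (b) with $y$ of length one, $X''=X$ and $Y''=Y$. The right side is the identity, so the two Fourier transforms on the left are mutually inverse. Inverting all variables gives the statement for $B_k$.
\end{proof}

Relations (e) and (f) are operator forms of the $A_n$ elliptic beta integral and of the inversion formula of \cite{SW}. For rows of equal length, (b) is a form of the star-star relation \cite{BS2,BKS}.

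\section{Elementary transpositions}

\subsection{Patterns and strips}

Fix numbers $Z_0,\dots,Z_{N+1}$ and a \emph{frame} $\lambda=(\lambda_2,\dots,\lambda_N)$, all of modulus one. For $1\le k\le N$ put $d=N+1-k$. Row $k$ will take the lengths $n=d,\dots,N$. At length $n$ its product is
\begin{equation}\label{X}
X_k^{(n)}=\rho^{-d(n-d)}\,\frac{Z_k}{\lambda_{n+1}\cdots\lambda_N}.
\end{equation}
When all lengths are minimal we call the chain a \emph{pattern}. Its function space is a copy of $\HH$. When all lengths are $N$ we call it a \emph{strip}. Its function space $\KK^+$ does not depend on the frame.

The radius of the row \eqref{X} is $|\rho|^{r(d,n)}$, where $r(d,n)=d^2/n-d$. We have
\begin{gather*}
r(d,n-1)-r(d,n)=\frac{d^2}{n(n-1)},\qquad r(d,n)-r(d-1,n)=\frac{2d-1}n-1,\\
r(d,n)-r(d-1,n-1)=-\frac{(n-d)^2}{n(n-1)} .
\end{gather*}
The first difference is positive, so raising the length increases the radius. The other two lie in $(-1,1)$. Hence row $k$ of length $n$ is admissible with row $k+1$ of length $n$ or $n-1$, and row $N$ is admissible with any row of radius one. No other pairs will occur.

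Define the operator from patterns to strips
\begin{equation}\label{I}
I(\lambda)=J_N\cdots J_3J_2,\qquad J_n=\ab{\lambda_n}{x^N}\,B_N^+B_{N-1}^+\cdots B^+_{N+2-n}.
\end{equation}
The factor $J_n$ raises all rows of length $n-1$ to length $n$.

We also need to change the frame. Exchanging $\lambda_n$ and $\lambda_{n+1}$ multiplies the products of the rows of length $n$ by $\tau=\lambda_{n+1}/\lambda_n$ and fixes all the others. In a pattern only row $N+1-n$ is affected, and we attach to the exchange the operator $B_{N+1-n}$. For $n=1$ we allow an arbitrary $\lambda_1$ of modulus one, so that $B_N$ replaces $\lambda_2$ by any new value. Put
\begin{equation}\label{T}
T(\lambda'\leftarrow\lambda)=(B_N)(B_{N-1}B_N)\cdots(B_2B_3\cdots B_N).
\end{equation}
The rightmost bracket inserts $\lambda_N'$ and carries it to position $N$. The next one does the same for $\lambda'_{N-1}$, and so on.

\begin{prop}\label{emb}
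The operator $I(\lambda)$ is bounded and injective, and
\begin{equation}\label{IT}
I(\lambda')\,T(\lambda'\leftarrow\lambda)=I(\lambda).
\end{equation}
Let $A_k$ replace $Z_k$ by $Z_k'=Z_{k-1}Z_{k+1}/Z_k$, and let $I'$ denote $I$ after this replacement. Then
\begin{equation}\label{IA}
A_kI(\lambda)=I'(\lambda)A_k\qquad(k<N).
\end{equation}
If row $N+1$ is $y=(\lambda_1,\dots,\lambda_N)$, with product $Z_{N+1}$, then
\begin{equation}\label{IN}
\Gamma(\rho Z_{N+1}/Z_N)\,A_NI(\lambda)=\Gamma(\rho Z_{N+1}/Z_N')\,I'(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Injectivity follows from Lemma \ref{inj}.

For \eqref{IA}, move $A_k$ through \eqref{I}. By Lemma \ref{loc}(a) it commutes with every factor except $B_k^+$. When $B_k^+$ acts inside $J_n$, the rows $k-1,k,k+1$ have lengths $n,n-1,n-1$. By \eqref{X},
\[
\rho\,X_k^{(n-1)}X_k'^{(n)}=X_{k-1}^{(n)}X_{k+1}^{(n-1)},
\]
so Lemma \ref{loc}(c) applies.

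For $k=N$ argue in the same way, taking $(\lambda_1,\dots,\lambda_{n-1})$ as row $N+1$ while $B_N^+$ acts inside $J_n$. Its product is given by \eqref{X} with $d=0$. Conjugation by $\ab{\lambda_n}{x^N}$ appends $\lambda_n$ to this row in the kernel of $A_N$. We are left with $A_N$ on a row of length one, with row $N+1$ equal to $(\lambda_1)$. This is the scalar $\Gamma(\rho Z_{N+1}/Z_N')/\Gamma(\rho Z_{N+1}/Z_N)$, which proves \eqref{IN}.

It suffices to prove \eqref{IT} for one exchange $\lambda_n\leftrightarrow\lambda_{n+1}$. Put $k=N+1-n$. The exchange affects only $J_n$ and $J_{n+1}$, and $B_k$ commutes with $J_2,\dots,J_{n-1}$. By Lemma \ref{loc}(a), in the exchanged frame
\[
J_{n+1}J_nB_k=\ab{\lambda_n}{x^N}B_N^+\ab{\lambda_{n+1}}{x^N}\,(B_{N-1}^+B_N^+)\cdots(B_k^+B_{k+1}^+)\,B_k .
\]
Formula \eqref{X} gives
\[
\rho\,X_l^{(n+1)}/X_l^{(n)}=\tau\,X_{l+1}^{(n)}/X_{l+1}^{(n-1)} .
\]
Lemma \ref{loc}(d) therefore carries $B_k$ through the brackets and turns it into $B_N$. Lemma \ref{loc}(e), with $f=\lambda_{n+1}$ and $f'=\lambda_n$, absorbs $B_N$ and restores the original frame. For $n=1$ there are no brackets. The inner multipliers in (e) are then equal nonzero scalars, and they cancel.
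\end{proof}

\subsection{Definition of the operators}

Put $\sigma_k=\sigma_0+u_1+\dots+u_k$ with $\sigma_0$ real, and
\[
U_k=e(Nu_k),\qquad Z_k=e(N\sigma_k).
\]
The transposition $s_k$ changes only $Z_k$, and it replaces it by $Z_k'$.

We describe the first site; for the others, shift all indices by a multiple of $N$. Let $\bar u$ be the mean of $u_1,\dots,u_N$. The \emph{standard frame} is $\lambda_2=\dots=\lambda_N=e(\sigma_N+\bar u)$. We identify functions of patterns with $\HH$ by dividing row $k$ by
\begin{equation}\label{scale}
e\Bigl(\frac{N\sigma_k-(k-1)(\sigma_N+\bar u)}{N+1-k}\Bigr).
\end{equation}

For $k<N$, the transposition $s_k$ preserves all standard frames, and we set
\begin{equation}\label{Sk}
S_k=A_k\quad\text{acting on the pattern.}
\end{equation}
The transposition $s_N$ changes the standard frames of the first two sites, say $\lambda\to\lambda'$ and $\nu\to\nu'$. Let $y$ be the first row of the second site, and use $(y_2,\dots,y_N)$ as a frame for the first site. We set
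\begin{equation}\label{SN}
S_N=T^{(2)}(\nu'\leftarrow\nu)\;T'(\lambda'\leftarrow y)\;T(y\leftarrow\lambda).
\end{equation}
Here $T^{(2)}$ acts on the second site. The operators $T$ and $T'$ act on the first site for each fixed $y$, and are built with $Z_N$ and $Z_N'$ respectively. They can be composed because row $N$ of a pattern carries no variable. By \eqref{IT} and \eqref{IN},
\begin{equation}\label{sym}
\Gamma(\rho U_N)\,I'(\lambda')\,T'T=\Gamma(\rho U_{N+1})\,A_NI(\lambda).
\end{equation}
The right side is symmetric in $y$, and $I'$ is injective. Hence $T'T$ is symmetric in $y$, and $S_N$ is well defined.

For $N=2$ the second row is a number $c$. Conjugate each site by $\ab{x^1}c$. In the rescaled variables $z,\tilde z$ of the two sites, $S_1$ becomes the operator with kernel $\Gamma(tz'^{\pm1}z^{\pm1})/\Gamma(t^2)$, where $t=e(u_2-u_1)$. The operator $S_2$ becomes multiplication by $\Gamma(\rho\,e(u_2-u_3)z^{\pm1}\tilde z^{\pm1})$. These are the operators of \cite{DS}.

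\section{Coxeter relations}

\begin{proof}[Proof of Theorem \ref{main}]
Boundedness follows from Lemma \ref{F}, whose bound is uniform in $y$. Symmetry in $p,q$ is clear from the kernels.

(i) Replace $\sigma_0$ by $\sigma_0+c_0$ and every $u_k$ by $u_k+c$. Each factor \eqref{scale} of the first site is multiplied by $e(c_0+c)$. The frames $\lambda$, $\lambda'$ and $y$ are all multiplied by $e(c_0+(N+1)c)$. By \eqref{X}, every intermediate row in \eqref{T} is then also rescaled by $e(c_0+c)$. The same holds for the second site, with $c_0+Nc$ in place of $c_0$. The kernels involve only ratios of variables within a site, so $S_k$ is unchanged. This proves (i).

(ii) Join the strips of all sites into one chain of $mN$ rows. Neighbors are admissible, since the first row of each site has radius one. On this chain the operators $A_k$ satisfy the Coxeter relations, by Lemma \ref{loc}(a), (b) and (f). Put
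\[
\mathcal I(\mathbf u)=\prod_{k=1}^{mN}\Gamma(\rho U_k)^{\lceil k/N\rceil}\cdot I\otimes\dots\otimes I,
\]
with the standard frames. This operator is injective. We claim that
\begin{equation}\label{key}
\mathcal I(s_k\mathbf u)\,S_k(\mathbf u)=A_k\,\mathcal I(\mathbf u).
\end{equation}
For $N\nmid k$ this is \eqref{IA}. For $N\mid k$ it follows from \eqref{sym}, together with \eqref{IT} for the next site. Here we use that $I$ and $T$ do not change the first row of a site, and so commute with operators depending on that row as a parameter. By \eqref{key} and injectivity, every relation among the $A_k$ holds for the $S_k$.

(iii) Under these hypotheses $\rho$ is real, $d\mu$ is positive, and $\overline{\Gamma(z)}=\Gamma(\bar z)$. Hence $|\ab xy|=1$ for rows of radius one. In rescaled variables $F=F(t)$ has the kernel $\cb{tz'}z/\Gamma(t^n)$, so $F(t)^*=F(\bar t)$. By continuity this also holds for $|t|=1$, where $F(\bar t)=F(t)^{-1}$ by Lemma \ref{loc}(f). All rows of a pattern have radius one, so every factor in \eqref{Sk} and \eqref{SN} is unitary.
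\end{proof}

\section{Intertwining relations and the elliptic modular double}

\subsection{The L-operator of the generic series}

Let $\KK^-$ be the strip space obtained by replacing $\rho$ by $\rho^{-1}$ in \eqref{X}. Using these products, define an operator from $\KK^-$ to patterns,
\[
\Pi(\lambda)=J_2^-\cdots J_N^-,\qquad J_n^-=B^-_{N+2-n}\cdots B_N^-\,\ab{x^N}{\lambda_n}.
\]
It is the transpose of $I$ with all variables and all $Z_k,\lambda_n$ inverted. Therefore it has dense range. The same operation turns each $B_k$ into $B_k$ for the reverse exchange. Thus for a single exchange $\lambda\to\lambda'$ we have both $I(\lambda')B_k=I(\lambda)$ and $\Pi(\lambda')=B_k\Pi(\lambda)$. Consequently
\begin{equation}\label{Q}
Q=I(\lambda)\Pi(\lambda)\quad\text{does not depend on }\lambda .
\end{equation}

On $\KK^\pm$ consider the monodromy matrices
\[
M^\pm(\zeta)=L(\zeta e(u_1),b_1^\pm)\cdots L(\zeta e(u_N),b_N^\pm),\qquad
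b_k^\pm=\zeta q\rho^{-1}\rho^{\pm(N+1-2k)/N}.
\]
The $k$-th factor acts on row $k$ divided by $e(\sigma_k)\rho^{\mp(k-1)(N+1-k)/N}$. Put $t_k^\pm=(b_k^\pm)^{-N}$. Then $t_{k+1}^+=pq\,t_k^+$ and $t_k^-=t^+_{N+1-k}$. Let
\[
\chi(\zeta)=\theta(t_2^+)\cdots\theta(t_N^+).
\]
By \eqref{qdet} and multiplicativity, the quantum determinant of $M^+/\chi$ is $\prod_{k=1}^N\theta(\zeta^NU_k)$ up to a monomial. All $N$ zeros are now free.

Let $E$ be the space of Laurent polynomials symmetric in each row. For $f\in E$, the functions $M^\pm_{\alpha\beta}f$ are holomorphic near the torus, since the poles at $x_l=x_i$ cancel by symmetry. In unrescaled variables $D_i$ acts as $x_i\mapsto x_i/q$. A shift of the contour gives
\begin{equation}\label{tr}
\int_{\TT_N(X)}\frac{g\;D_if}{\prod_{l\ne i}\theta(x_l/x_i)}\,d\mu
=\int_{\TT_N(X/q)}\frac{f\;D_i^{-1}g}{\prod_{l\ne i}\theta(x_i/x_l)}\,d\mu .
\end{equation}
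No poles are met, because $d\mu$ cancels the denominators. This defines the transposed operators $(M^+_{\alpha\beta})^t$ on $E$.

For $\chi(\zeta)\ne0$, we define $\LL(\zeta;u)$ as the restriction of $M^+/\chi$ to the image of $I$. Precisely, for $\Phi,\Psi\in\HH$ we write $\LL_{\alpha\beta}\Phi=\Psi$ if
\begin{equation}\label{weak}
\bigl((M^+_{\alpha\beta})^tg,\,I\Phi\bigr)=\chi\cdot(g,I\Psi)\qquad\text{for all }g\in E .
\end{equation}
Since $I$ is injective, this is a well-defined closed operator. The product $\LL_1\LL_2$ for two sites is defined in the same way, using $M_1^+M_2^+$, $\chi^2$ and $I\otimes I$. It extends the matrix product of $\LL_1$ and $\LL_2$ on the algebraic tensor product of their domains. Finally, let $\DD=\Pi E$, which is dense in $\HH$.

\begin{theorem}\label{rll}
Let $N\ge2$ and $0<|p|,|q|<1$.
\begin{enumerate}
\item[(i)] Every entry of $\LL(\zeta;u)$ is defined on $\DD$, and $\LL(\zeta;u)\Phi$ extends holomorphically to $\zeta\in\mathbb C^*$ for $\Phi\in\DD$. The relations \eqref{Bel} hold for $\LL$ on $\DD$, when the left factor of each product is transferred to the test function as in \eqref{weak}.
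\item[(ii)] For $\omega\in\mathfrak S_{2N}$ and $\Phi\in\DD\otimes\DD$, the vector $S_\omega\Phi$ lies in the domain of $(\LL_1\LL_2)(\zeta;\omega\mathbf u)$, and
\[
S_\omega\,(\LL_1\LL_2)(\zeta;\mathbf u)\,\Phi=(\LL_1\LL_2)(\zeta;\omega\mathbf u)\,S_\omega\Phi .
\]
In particular, on $\DD\otimes\DD$,
\[
\check R(u|v)\,\LL_1(\zeta;u)\LL_2(\zeta;v)=\LL_1(\zeta;v)\LL_2(\zeta;u)\,\check R(u|v).
\]
\item[(iii)] The same statements hold, with the same operators $S_\omega$, for the L-operator obtained by exchanging $p$ and $q$.
\end{enumerate}
\end{theorem}

The matrix $M^+$ is a theta function of order $N$ in $\zeta^N$, and $\chi$ has order $N-1$. So the holomorphy in (i) means that $\LL$ has order one, like \eqref{L}. Its $N^2$ coefficients are the generators of the higher-rank Sklyanin algebra.

\subsection{Proof of Theorem \ref{rll}}

Part (iii) follows from (i) and (ii), because $S_k$, $I$ and $\Pi$ are symmetric in $p,q$.

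We first work where the difference operators can be applied pointwise. Give the $u_k$ small imaginary parts with $|U_1|>|U_2|>\cdots$, and take a reduced word for $\omega$. Let $A_\omega$ be the corresponding product of the $A_k$. The kernels of its factors, and those in $I$ and $\Pi$, are holomorphic in neighborhoods of their tori. For fixed $\rho$ these neighborhoods do not depend on $q$. In Steps 1--3 we fix $\rho$ and take $\log q$ small, with $p=\rho^2/q$. All shifts then stay inside these neighborhoods.

Put
\[
\ell_i(x;y;t)=\theta(t\rho x_i/y)\prod_{l\ne i}\frac{\theta(\rho x_l/y)}{\theta(x_l/x_i)},\qquad
\epsilon_i(x;c)=\frac{\theta(cx_i)}{\prod_{l\ne i}\theta(x_l/x_i)} .
\]
By \eqref{L}, the monodromy of one site, applied to $\phi\in\Theta$ and evaluated at $\xi=\zeta e(-\sigma_N)y$, is
\begin{equation}\label{mon}
M^\pm(\phi;y)=\sum_{i_1,\dots,i_N}\phi\bigl(\zeta e(-\sigma_0)x^1_{i_1}\bigr)\prod_{k=1}^N\ell_{i_k}\bigl(x^k;x^{k+1}_{i_{k+1}};t_k^\pm\bigr)\;D_{i_1}\cdots D_{i_N}.
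\end{equation}
Here $x^{N+1}_{i_{N+1}}$ stands for $y$, and $D_{i_k}$ acts on row $k$. For two sites the product continues, with $t^\pm_{k+N}=t^\pm_k$.

If $D_i$ acts on $x$ and $D_j$ on $y$, then
\begin{equation}\label{sh}
D_iD_j\ab yx=\ab yx\,\frac{\prod_{l\ne j}\theta(\rho y_l/x_i)}{\prod_{l\ne i}\theta(\rho x_l/y_j)},\qquad
D_i\ab yx=\ab yx\prod_l\theta(\rho y_l/x_i).
\end{equation}
Each of the three theta identities below says that the residues of $H(z)\,dz/z$ sum to zero, for a function with $H(pz)=H(z)$. Identities of this kind are familiar from \cite{KN}.

\medskip\noindent\textbf{Step 1: $A_k$ intertwines $M_1^+M_2^+$ for $\mathbf u$ and $s_k\mathbf u$.}
Let $x,y$ be the rows $k,k+1$, and fix all indices in \eqref{mon} except $i=i_k$. Write $j=i_{k+1}$ and $t=t_k^+$. The part involving $x$ is
\[
\sum_i\tilde\phi(\alpha x_i)\,\ell_i(x;y_j;t)\,D_iD_j,\qquad \tilde\phi\in\Theta .
\]
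The constant $\alpha$ is unchanged by $s_k$, and
\[
\alpha^NX=\zeta^NU_k,\qquad t=(\rho/q)^NY/(X\zeta^NU_{k+1}).
\]
By \eqref{sh}, conjugation by $\ab xy$ turns this part into $D^hD_j$, where
\[
D^h=\sum_i\frac{h(x_i)}{\prod_{l\ne i}\theta(x_l/x_i)}\,D_i,\qquad
h(z)=\tilde\phi(\alpha z)\,\theta(t\rho z/y_j)\prod_{l\ne j}\theta(\rho y_l/z).
\]
With $X'=XU_{k+1}/U_k$, we find $h(pz)=p^{-N}q^{N-1}XX'z^{-2N}h(z)$. By \eqref{tr}, the required relation $FD^h=D^hF$ reduces to
\[
\sum_i\frac{h(qx_i)}{\prod_{l\ne i}\theta(x_i/x_l)\prod_l\theta(x_l'/(qx_i))}
=\sum_i\frac{h(x_i')}{\prod_{l\ne i}\theta(x_l'/x_i')\prod_l\theta(x_i'/(qx_l))},
\]
where $\prod x_l=X/q$ and $\prod x_l'=X'$. This is the residue identity for
\[
H(z)=h(z)\Big/\prod_l\theta(z/(qx_l))\,\theta(x_l'/z).
\]

\medskip\noindent\textbf{Step 2: passing $M^+$ through $J_N$.}
Consider one site, and write $\eta=\lambda_N$. A tilde indicates that $\eta$ and all $Z_k$ are divided by $q$. This divides the products of the rows of length $N$ by $q$, and does not change the shorter rows.

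Let $M_{[k]}^\pm$ be the expression \eqref{mon} cut off at row $k$, with its last factor $\ell_{i_k}$ replaced by $\epsilon_{i_k}(x^k;c_k^\pm)$. Here
\[
c_k^+=t_k^+\rho^{d}/\eta,\qquad c_k^-=t_k^-\rho^{2-d}/\eta,\qquad d=N+1-k .
\]
Since $c_1^+=c_1^-$, the operators $M_{[1]}^\pm$ coincide. We denote them by $C$. This operator involves only the first row.

By \eqref{sh}, $M^+(\phi;\eta)\ab{\eta/q}{x^N}=\ab\eta{x^N}M^+_{[N]}$. We claim that
\begin{equation}\label{up}
M^+_{[k]}\,\tilde B_k^+=\theta(t_k^+)\,B_k^+M^+_{[k-1]} .
\end{equation}
Let $w$ be row $k-1$, let $i=i_{k-1}$, and put $a=w_i/\rho$, $t=t_k^+$, $c=c_k^+$. Apply the shifts to the kernel $\ab{x'}w\cb x{x'}\ab wx$, using \eqref{sh}. As $c_{k-1}^+=c/\rho$, the claim becomes
\[
\sum_{j=1}^N\theta(ta/x_j')\,\theta(cx_j')\prod_{l\ne j}\frac{\theta(x_l'/a)}{\theta(x_l'/x_j')}\prod_{s=1}^{N-1}\theta(x_s/x_j')
=\theta(t)\,\theta(ca)\prod_{s=1}^{N-1}\theta(x_s/a).
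\]
This is the residue identity for
\[
H(z)=\frac{\theta(ta/z)\,\theta(cz)\prod_s\theta(x_s/z)}{\theta(z/a)\prod_l\theta(x_l'/z)},
\]
which is periodic because $c=tX/X'$ by \eqref{X}. Iterating \eqref{up} gives
\begin{equation}\label{J+}
M^+(\phi;\eta)\,\tilde J_N=\chi\,J_NC .
\end{equation}

\medskip\noindent\textbf{Step 3: passing $M^-$ through $J_N^-$.}
By \eqref{sh}, $\ab{x^N}\eta M^-(\phi;\eta)=M^-_{[N]}\ab{x^N}{\eta/q}$. We claim that
\[
B_k^-M^-_{[k]}=\theta(t_{k-1}^-)\,M^-_{[k-1]}\,\tilde B_k^- .
\]
Keep $a=w_i/\rho$, and now put $t=t_{k-1}^-$ and $c=c_k^-$, so that $c_{k-1}^-=\rho c$. By \eqref{sh} and \eqref{tr}, the claim becomes
\[
\sum_{j=1}^N\theta(x_j/(ta))\,\theta(cqx_j)\prod_{l\ne j}\frac{\theta(x_l/a)}{\theta(x_j/x_l)}\prod_{s=1}^{N-1}\theta(x_j/x_s')
=\theta(t)\,\theta(pqca)\prod_{s=1}^{N-1}\theta(x_s'/a),
\]
where $\prod x_l=X/q$. Since $c=tX'/X$, the function
\[
H(z)=\frac{\theta(z/(ta))\,\theta(cqz)\prod_s\theta(z/x_s')}{\theta(z/a)\prod_l\theta(z/x_l)}
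\]
is periodic. Its residue identity shows that the sum equals
\[
\frac{X}{qaX'}\,\theta(1/t)\,\theta(cqa)\prod_s\theta(x_s'/a),
\]
which is the required right side. Hence
\begin{equation}\label{J-}
J_N^-\,M^-(\phi;\eta)=\chi\,C\tilde J_N^- .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Write $Q=J_NQ'J_N^-$. The middle factor $Q'$ does not involve the first row, so it commutes with $C$. It is also unaffected by the tilde. Equations \eqref{J+} and \eqref{J-} give
\begin{equation}\label{MQ}
M^+(\phi;\eta)\,\tilde Q=\chi\,J_NCQ'\tilde J_N^-=Q\,M^-(\phi;\eta).
\end{equation}
Rescaling all rows and the frame by $q^{1/N}$ turns $\tilde Q$ into $Q$ in a nearby frame. The operator $Q$ is holomorphic in $Z_k$ and $\lambda_n$ near the unit circle. So \eqref{Q} shows that $\tilde Q=Q$ in rescaled variables. As $\eta$ is an arbitrary point of the unit circle, $M^+Q=QM^-$ holds entrywise.

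Combining this with Step 1, we obtain for two sites and polynomials $f,g$
\begin{equation}\label{fin}
\bigl((M_1^+M_2^+)^t_{\omega\mathbf u}\,g,\;A_\omega(Q\otimes Q)f\bigr)
=\bigl(g,\;A_\omega(Q\otimes Q)(M_1^-M_2^-)_{\mathbf u}\,f\bigr).
\end{equation}
In \eqref{fin} the difference operators act only on polynomials. Both sides are therefore holomorphic in $\log q$ in the whole band $2\log|\rho|<\operatorname{Re}\log q<0$. Hence \eqref{fin} holds for all $p,q$. By Lemma \ref{F} we may then let $\mathbf u$ become real.

The same argument for one site and $\omega=1$ gives
\[
\LL\,\Pi f=\chi^{-1}\,\Pi M^-f .
\]
With this formula and \eqref{key}, equation \eqref{fin} is statement (ii).

For small $\log q$, the expression $\bigl(M^+_{\alpha\beta}(\zeta)^tg,\,QM^-_{\gamma\delta}(\zeta')f\bigr)$ equals $\bigl(g,\,M^+_{\alpha\beta}(\zeta)M^+_{\gamma\delta}(\zeta')Qf\bigr)$. So these expressions satisfy the relations \eqref{Bel}, and they do so for all $q$ by continuation.

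Finally, \eqref{MQ} shows that $(g,QM^-f)$ is divisible by $\chi$ for small $\log q$. The zero divisor of $\chi$ in the variables $(\zeta,\log q)$ is reduced, and each of its components is a graph over the whole band. So the divisibility holds for all $q$. The functionals $(g,I\,\cdot)$ separate the points of $\HH$, and therefore $\chi^{-1}\Pi M^-f$ is holomorphic in $\zeta$. This proves (i). \qed

\section{Conclusion}

The factorized solution of the YBE in \cite{DS} extends to the generic series of every rank. The operators \eqref{Sk} are the elliptic counterparts of the Weyl group intertwiners used in \cite{DM}. The operator \eqref{SN}, which couples two sites, is a multiplication for $N=2$. In general it is a product of $3N(N-1)/2$ transforms of single rows.

Some questions are left open. We have not proved that $\LL$ is irreducible, or that $\check R$ is the only bounded intertwiner up to a scalar. We have treated real parameters and $|p|,|q|<1$. Finite-dimensional reductions, which for $N=2$ occur at complex spins \cite{CDS}, and the regime $|q|=1$ need a separate study.

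\section{Appendix}

\begin{proof}[Proof of Lemma \ref{F}]
In rescaled variables the kernel is $\cb{tz'}z/\Gamma(t^n)$, with $z,z'\in\TT_n(1)$. The function $\Gamma_0(z)=(1-z)\Gamma(z)$ is holomorphic and has no zeros in a neighborhood of $|pq|<|z|\le1$. Also $\Gamma_0(1)^{-1}=(p;p)_\infty(q;q)_\infty$. The kernel times $d\mu$ equals
\[
K(z',z;t)\cdot\frac{1-t^n}{\prod_{i,j}(1-tz_i'/z_j)}\cdot\frac1{n!}\prod_{i\ne j}(1-z_i/z_j)\,dz,
\]
where
\[
K(z',z;t)=\frac{\prod_{i,j}\Gamma_0(tz_i'/z_j)}{\Gamma_0(1)^{n-1}\,\Gamma_0(t^n)\prod_{i\ne j}\Gamma_0(z_i/z_j)} .
\]
The function $K$ is smooth for $|pq|<|t|^n\le1$, and $K(z,z;1)=1$.

The last factor is the Weyl measure of $SU(n)$, and its $L^2$-norm is equivalent to the norm of $H_n$. By the Cauchy identity, the middle factor is the kernel of the operator
\[
F_0(t)\,\mathrm{ch}_\kappa=t^{|\kappa|}\,\mathrm{ch}_\kappa ,
\]
where $\mathrm{ch}_\kappa$ are the irreducible characters, indexed by partitions with fewer than $n$ parts. For the Weyl measure, $F_0(t)$ is a strongly continuous family of contractions on $|t|\le1$.

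Expand $K=\sum_\kappa\mathrm{ch}_\kappa(z')K_\kappa(z;t)$. By smoothness, the series $\sum_\kappa\|\mathrm{ch}_\kappa\|_\infty\|K_\kappa\|_\infty$ converges locally uniformly in $t$. Thus
\[
F=\sum_\kappa\mathrm{ch}_\kappa\,F_0(t)\,K_\kappa
\]
is locally uniformly bounded and strongly continuous up to $|t|=1$. At $t=1$ it is multiplication by $K(z,z;1)=1$. The second kernel of the lemma is obtained by inverting all variables.
\end{proof}

\end{document}
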